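\documentclass[10pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\title[A Short Proof of the Damron--Fickenscher Bound]{A Short Proof of the Damron--Fickenscher Bound on the Number of Ergodic Measures of a Minimal Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\operatorname{ex}}

\newtheorem*{nnthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{defn}[lem]{Definition}
\newtheorem{assume}[lem]{Assumption}

\begin{document}

\begin{abstract}
In 2015, Damron and Fickenscher proved that a minimal shift has at most $K-2$ ergodic probability measures if its complexity function eventually increases by exactly $K\geq 4$ at each step. We give a short, self-contained proof. It needs only that the increments are eventually at most $K$, and it bounds the number of generic measures as well. We show that $K-1$ measures would force some Rauzy graph into the shape of a \emph{necklace}, and that every later Rauzy graph would inherit this shape, contrary to minimality.
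\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Main Result}

Let $\AAA$ be a finite alphabet and $\NN=\{1,2,\dots\}$. We give $\AAA^\NN$ the product topology and write $T$ for the map that deletes the first letter of a sequence. A \emph{shift} is a non-empty closed set $\Omega\subseteq\AAA^\NN$ with $T\Omega\subseteq\Omega$, and it is \emph{minimal} if all of its orbits are dense. We write $x_{[i,j]}=x_i\dots x_j$, and we let $\LLL(n)$ be the set of words of length $n$ that appear in points of $\Omega$. The \emph{complexity function} of $\Omega$ is $p(n)=\#\LLL(n)$.

A $T$-invariant Borel probability measure $\mu$ on $\Omega$ is \emph{generic} if it has a \emph{generic point}, that is, a point $x\in\Omega$ for which $\frac1N\sum_{j=0}^{N-1}\delta_{T^jx}$ converges weakly to $\mu$. Let $\EEE(\Omega)$ be the set of ergodic probability measures. Each of these is generic.

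The study of $\#\EEE(\Omega)$ through the growth of $p$ goes back to Boshernitzan \cite{Bosh}. One of his results states that a minimal shift with $\limsup_n p(n)/n<K+1$, for an integer $K\geq2$, has at most $K-1$ ergodic measures. Cyr and Kra \cite{CK} extended this to generic measures and proved that it is optimal. Damron and Fickenscher showed that one more measure can be ruled out when $p$ is eventually affine, as it is for typical interval exchange transformations.

\begin{nnthm}[Damron--Fickenscher {\cite[Theorem 1.1]{DF}}]
Let $\Omega$ be a minimal shift such that $p(n)=Kn+C$ for all large $n$, where $K\geq4$. Then $\#\EEE(\Omega)\leq K-2$.
\end{nnthm}

Their proof marks special words with ergodic measures by means of density estimates along subsequences, and follows the marks through weak, regular and strong bispecial moves. It ends with a case analysis of the possible graphs, with a separate argument for words that have three extensions on one side. They later obtained the bound $(K+1)/2$ under the further hypothesis that all long bispecial words are regular \cite{DF2}. We know of no other proof of the theorem above in its full generality.

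The proof given here uses no density estimates, subsequences or classification of bispecial moves. It is an induction on the word length, and it yields a somewhat stronger statement.

\begin{thm}\label{ThmMain}
Let $\Omega$ be a minimal shift on a finite alphabet and let $K\geq4$ be an integer. If
\begin{equation}\label{EqGrowth}
p(n+1)-p(n)\leq K\quad\mbox{for all large }n,
\end{equation}
then $\Omega$ has at most $K-2$ generic measures. In particular, $\#\EEE(\Omega)\leq K-2$.
\end{thm}

Several ingredients come from earlier work. Bounding the number of measures by the number of special words is Boshernitzan's idea; see also Ferenczi and Monteil \cite{FM}. Lemma \ref{LemWindows}, which tells the early subwords of different generic points apart by their frequencies, is a form of an argument of Cyr and Kra \cite[Section 3]{CK}. Cycles colored by measures, and graphs in which such cycles are strung in a ring, are central to \cite{DF}. A similar ring, formed by minimal subsystems, occurs in the work of Dykstra, Ormes and Pavlov \cite[Section 3]{DOP}. Counts of two-sided extensions like the one in Lemma \ref{LemLink} are standard \cite{Cass}. Our contribution is to allow the pieces of the ring to have any internal structure, and to show that such a ring passes from each Rauzy graph to the next. The moves inside the pieces then never have to be examined.

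\subsection{Outline of paper}

Section \ref{SecDef} recalls Rauzy graphs and special words. In Section \ref{SecColor} we suppose that there are $K-1$ generic measures and find $K-1$ disjoint cycles in every late Rauzy graph. In Section \ref{SecNeck} we show that these cycles are at some stage arranged in a necklace (Proposition \ref{PropStart}) and remain so from then on (Proposition \ref{PropStep}). The theorem is deduced in Section \ref{SecProof}, and Section \ref{SecFurther} discusses sharpness.

\section{Definitions}\label{SecDef}

\subsection{Ergodic Theory}

Throughout, $\Omega$ is a minimal shift. We use two textbook facts without proof (see \cite{Walters}). First, every ergodic measure has a generic point, by Birkhoff's ergodic theorem. Second, minimality implies \emph{uniform recurrence}: for each $m$ and all sufficiently large $n$, every word of $\LLL(n)$ contains every word of $\LLL(m)$.

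For a word $u$, let $[u]$ be the set of points that begin with $u$. This set is clopen, so $u$ occurs with limiting frequency $\mu([u])$ in any generic point for $\mu$.

\subsection{Rauzy Graphs}

The \emph{Rauzy graph} $\Gamma(n)$ has vertex set $\LLL(n)$ and edge set $\LLL(n+1)$, where the edge $w$ runs from $w_{[1,n]}$ to $w_{[2,n+1]}$. Thus the edges of $\Gamma(n)$ are the vertices of $\Gamma(n+1)$. All walks are directed, and closed walks have positive length. A \emph{cycle} is a closed walk with no repeated vertex other than its endpoint. A walk \emph{lies in} a set of vertices if it visits only vertices of that set.

A sequence $y\in\AAA^\NN$ whose subwords of length $n+1$ all belong to $\LLL(n+1)$ \emph{traces} the infinite walk in $\Gamma(n)$ with vertices $y_{[j+1,j+n]}$, $j\geq0$. By uniform recurrence, the walk traced by a point of $\Omega$ visits each vertex infinitely often. Hence $\Gamma(n)$ is strongly connected.

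A closed walk $W$ of length $q$ in $\Gamma(n)$, repeated forever, is traced by a unique sequence $y\in\AAA^\NN$, and $y$ has period $q$. For $m\leq n$, the first $q$ steps traced by $y$ in $\Gamma(m)$ form a closed walk, which we call the \emph{projection} of $W$ to $\Gamma(m)$. Projecting in stages is the same as projecting at once. The vertices of a closed walk in $\Gamma(n+1)$ are exactly the edges of its projection to $\Gamma(n)$.

\begin{lem}\label{LemOnto}
Fix $m$. For all large $n$, the projection to $\Gamma(m)$ of any closed walk in $\Gamma(n)$ visits every vertex of $\Gamma(m)$.
\end{lem}

\begin{proof}
The sequence $y$ contains a word of $\LLL(n)$, and so by uniform recurrence it contains every word of $\LLL(m)$.
\end{proof}

\subsection{Special Words}

For $w\in\LLL(n)$, let $\deg^+w\geq1$ and $\deg^-w\geq1$ be its out-degree and in-degree as a vertex of $\Gamma(n)$. The word $w$ is \emph{right special} if $\deg^+w\geq2$, \emph{left special} if $\deg^-w\geq2$, and \emph{bispecial} if both hold. Counting edges by their initial vertices gives
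\begin{equation}\label{EqSum}
\sum_{w\in\LLL(n)}(\deg^+w-1)=p(n+1)-p(n).
\end{equation}

\begin{lem}\label{LemSpecial}
A cycle that misses some vertex of $\Gamma(n)$ contains a right special vertex and a left special vertex (possibly the same one).
\end{lem}

\begin{proof}
By strong connectivity, some edge leaves the vertex set of the cycle and some edge enters it. Neither is an edge of the cycle.
\end{proof}

\section{Coloring Rauzy Graphs}\label{SecColor}

In this section and the next we work with a supposed counterexample to Theorem \ref{ThmMain}.

\begin{assume}\label{Assume}
The minimal shift $\Omega$ satisfies \eqref{EqGrowth} and has $d=K-1\geq3$ distinct generic measures $\mu_1,\dots,\mu_d$. We fix a generic point $x^{(i)}$ for each $\mu_i$.
\end{assume}

\subsection{Colors}

Measures are determined by their values on the sets $[u]$, so we may fix $k$ such that the vectors $a_i=(\mu_i([u]))_{u\in\AAA^k}$ are distinct. Choose pairwise disjoint open balls $U_i$ centered at the $a_i$. For a word $w$ of length $n\geq k$, let $\phi(w)$ be the vector whose coordinate at $u\in\AAA^k$ is the number of occurrences of $u$ in $w$, divided by $n-k+1$.

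\begin{defn}
Let $n\geq k$. A vertex $w$ of $\Gamma(n)$ has \emph{color} $i$ if $\phi(w)\in U_i$. A closed walk $w_0\to\dots\to w_q=w_0$ in $\Gamma(n)$ has \emph{color} $i$ if $\frac1q\sum_{j=0}^{q-1}\phi(w_j)\in U_i$.
\end{defn}

A vertex or closed walk has at most one color.

\begin{lem}\label{LemColor}
A closed walk whose vertices all have color $i$ has color $i$. A closed walk has color $i$ if and only if its projection to $\Gamma(m)$ does, provided $m\geq k$.
\end{lem}

\begin{proof}
The first claim holds because $U_i$ is convex. For the second, let $y$ be the periodic sequence that traces the walk. The coordinate of $\frac1q\sum_{j=0}^{q-1}\phi(y_{[j+1,j+n]})$ at $u$ equals the frequency of $u$ in $y$, which does not depend on $n$.
\end{proof}

\subsection{Disjoint Cycles}

\begin{defn}
Consider the walk traced by $x^{(i)}$ in $\Gamma(n)$.
\begin{itemize}
\item $G_i(n)$ is the subgraph formed by the first $p(n+1)$ steps of this walk.
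\item $C_i(n)$ is the cycle completed when this walk first revisits a vertex.
\item $D_i(n)$ is the projection of $C_i(n+1)$ to $\Gamma(n)$.
\end{itemize}
\end{defn}

By the pigeonhole principle, $C_i(n)$ is completed within $p(n)\leq p(n+1)$ steps. Likewise, each vertex of $C_i(n+1)$ has the form $x^{(i)}_{[j+1,j+n+1]}$ with $0\leq j<p(n+1)$, and so is an edge of $G_i(n)$. Thus both $C_i(n)$ and $D_i(n)$ are closed walks in $G_i(n)$.

\begin{lem}\label{LemWindows}
For all large $n$, every vertex of $G_i(n)$ has color $i$.
\end{lem}

\begin{proof}
Let $S(t)$ be the vector that counts, for each $u\in\AAA^k$, the occurrences of $u$ in $x^{(i)}$ that begin at a position at most $t$. Then $S(t)/t\to a_i$, so for each $\eps>0$ there is a constant $c$ with $\|S(t)-ta_i\|\leq\eps t+c$ for all $t\geq0$. A vertex of $G_i(n)$ is a word $w=x^{(i)}_{[j+1,j+n]}$ with $0\leq j\leq p(n+1)$, and
$$
\|\phi(w)-a_i\|=\left\|\frac{S(j+n-k+1)-S(j)}{n-k+1}-a_i\right\|
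\leq\frac{2\eps\,(p(n+1)+n)+2c}{n-k+1}.
$$
By \eqref{EqGrowth}, the upper limit of the right side as $n\to\infty$ is at most $2\eps(K+1)$. For small $\eps$ this is less than the radius of $U_i$.
\end{proof}

Fix $n_0\geq k$ so that \eqref{EqGrowth} and Lemma \ref{LemWindows} hold for all $n\geq n_0$ and all $i$. For $n\geq n_0$ we then know the following.
\begin{itemize}
\item The graphs $G_1(n),\dots,G_d(n)$ are vertex-disjoint, and every closed walk in $G_i(n)$ has color $i$.
\item Each $C_i(n)$ has a right special and a left special vertex, by Lemma \ref{LemSpecial}.
\item The sum \eqref{EqSum} is at most $d+1$.
\end{itemize}

\begin{lem}\label{LemChange}
There is an $m\geq n_0$ such that $D_1(m)$ uses an edge not on $C_1(m)$.
\end{lem}

\begin{proof}
Otherwise, for each $n\geq n_0$ every vertex of $C_1(n+1)$ is an edge of $C_1(n)$, so closed walks in $C_1(n+1)$ project to closed walks in $C_1(n)$. By induction, $C_1(n)$ projects into $C_1(n_0)$ for all $n\geq n_0$. Since $C_1(n_0)$ misses $C_2(n_0)$, this contradicts Lemma \ref{LemOnto}.
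\end{proof}

From now on, $m$ denotes a fixed integer with this property.

\section{Necklaces}\label{SecNeck}

\subsection{Definition}

\begin{defn}\label{DefNeck}
Let $n\geq m$. A \emph{necklace} in $\Gamma(n)$ is a partition of $\LLL(n)$ into sets $B_1,\dots,B_d$, called \emph{beads}, such that
\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}
\item at most $d$ edges have their endpoints in different beads,
\item $C_i(n)$ lies in $B_i$ for each $i$, and
\item every closed walk that lies in $B_i$ projects to a closed walk in $G_i(m)$.
\end{enumerate}
The edges in (a) are called \emph{links}.
\end{defn}

\begin{rmk}\label{RmkRing}
By strong connectivity, at least one link leaves each bead and at least one enters it. By (a), exactly one does each. By strong connectivity again, the $d$ links join the beads in a single directed ring. Therefore \emph{a closed walk that uses one link uses all $d$ of them}.
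\end{rmk}

\subsection{Finding a Necklace}

\begin{prop}\label{PropStart}
There is a necklace in $\Gamma(m)$.
\end{prop}

\begin{proof}
For a graph $H$, let $\ex(H)$ be its number of edges minus its number of vertices. If $H$ is connected (ignoring directions) and contains a cycle, then $\ex(H)\geq0$. This applies to each $G_i(m)$. The edge given by Lemma \ref{LemChange} is on a closed walk in $G_1(m)$, so deleting it leaves a connected graph, which still contains $C_1(m)$. Hence $\ex(G_1(m))\geq1$.

Form a directed multigraph $Q$ from $\Gamma(m)$ by deleting the edges of each $G_i(m)$ and merging its vertices into one vertex $g_i$. Then $Q$ is strongly connected, has at least $d$ vertices, and satisfies
$$
\ex(Q)=p(m+1)-p(m)-\sum_{i=1}^d\big(\ex(G_i(m))+1\big)\leq(d+1)-(d+1)=0.
$$
So each vertex of $Q$ has exactly one outgoing edge, and $Q$ is a cycle.

Removing the edge that enters each $g_i$ cuts $Q$ into $d$ paths. Let $B_i$ be the set of vertices of $\Gamma(m)$ whose images are on the path containing $g_i$. Then (a) and (b) hold. A closed walk in $\Gamma(m)$ that uses an edge of $Q$ must go all the way around $Q$, and so meets every bead. Thus a closed walk that lies in $B_i$ uses only edges of $G_i(m)$, which is (c).
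\end{proof}

\subsection{From $\Gamma(n)$ to $\Gamma(n+1)$}

In the next two lemmas, $n\geq m$ and $B_1,\dots,B_d$ is a necklace in $\Gamma(n)$.

\begin{lem}\label{LemStay}
For each $i$, the closed walk $D_i(n)$ lies in $B_i$.
\end{lem}

\begin{proof}
Suppose that $D=D_i(n)$ uses a link, and hence all links. Let $j\neq i$, so that $D$ and $C_j(n)$ have no common vertex. Take a shortest walk from a vertex of $D$ to a vertex of $C_j(n)$, and let $v$ be its first vertex. None of its later vertices is on $D$, so it uses no edge of $D$. In particular $v$ is right special. Also, the walk uses no link, so $v\in B_j$.

Thus for each $j\neq i$ the bead $B_j$ has two right special vertices, namely $v$ and one on $C_j(n)$. The bead $B_i$ has one on $C_i(n)$. The sum \eqref{EqSum} is therefore at least $2d-1$. As $d\geq3$, this exceeds $d+1$, a contradiction.

So $D$ lies in a single bead $B_j$. By (c) and Lemma \ref{LemColor}, $D$ has color $j$. As a closed walk in $G_i(n)$, it has color $i$. Hence $j=i$.
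\end{proof}

Let $I_i\subseteq\LLL(n+1)$ be the set of edges of $\Gamma(n)$ with both endpoints in $B_i$. The vertex set of $\Gamma(n+1)$ is the disjoint union of $I_1,\dots,I_d$ and the set of links. Lemma \ref{LemStay} says that $C_i(n+1)$ lies in $I_i$.

\begin{lem}\label{LemLink}
No link is bispecial as a vertex of $\Gamma(n+1)$.
\end{lem}

\begin{proof}
Let $e$ be the link that leaves $B_i$, and let $f\neq e$ be the link that enters $B_i$. For $w\in\LLL(n+2)$ we have
$$
w_{[1,n+1]}\in I_i\cup\{f\}\iff w_{[2,n+1]}\in B_i\iff w_{[2,n+2]}\in I_i\cup\{e\}.
$$
Counting these words $w$ by prefix and by suffix, and subtracting $\#I_i+1$, gives
\begin{equation}\label{EqBalance}
\sum_{u\in I_i\cup\{f\}}(\deg^+u-1)=\sum_{u\in I_i\cup\{e\}}(\deg^-u-1).
\end{equation}

Suppose that $e$ is bispecial. Then $e$, together with one right special vertex from each $C_j(n+1)$, gives $d+1$ distinct right special vertices of $\Gamma(n+1)$. By \eqref{EqSum}, there are no others, and each has out-degree $2$. Exactly one of them belongs to $I_i\cup\{f\}$, so the left side of \eqref{EqBalance} equals $1$. But the right side is at least $2$, because $e$ and some vertex of $C_i(n+1)$ are left special.
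\end{proof}

\begin{prop}\label{PropStep}
If $n\geq m$ and there is a necklace in $\Gamma(n)$, then there is a necklace in $\Gamma(n+1)$.
\end{prop}

\begin{proof}
We keep the notation above. Give an edge $w\in\LLL(n+2)$ of $\Gamma(n+1)$ the label $i$ if $w_{[2,n+1]}\in B_i$. Label the vertices of $\Gamma(n+1)$ as follows.
\begin{itemize}
\item A vertex in $I_i$ gets the label $i$. All edges at this vertex have the same label.
\item Let the vertex $e$ be the link from $B_i$ to $B_j$. Its incoming edges have label $i$ and its outgoing edges have label $j$. If $\deg^+e=1$, label it $i$. Otherwise $\deg^-e=1$ by Lemma \ref{LemLink}, and we label it $j$. In either case, just one edge at $e$ has a label different from that of $e$.
\end{itemize}
Let $B'_i$ be the set of vertices with label $i$. We check Definition \ref{DefNeck} for $B'_1,\dots,B'_d$.

An edge that joins two of these sets differs in label from one of its endpoints. There are at most $d$ such edges, one for each link of $\Gamma(n)$, so (a) holds. Since $C_i(n+1)$ lies in $I_i\subseteq B'_i$, (b) holds.

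Finally, let $W$ be a closed walk that lies in $B'_i$. The only links of $\Gamma(n)$ that can belong to $B'_i$ are the two at $B_i$. The projection of $W$ to $\Gamma(n)$ therefore uses at most two of the $d\geq3$ links, and so by Remark \ref{RmkRing} it uses none. Its edges then belong to $I_i$, so it lies in $B_i$ and projects in turn into $G_i(m)$. This proves (c).
\end{proof}

\section{Proof of Main Theorem}\label{SecProof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
If $\Omega$ has at least $K-1$ generic measures, then Assumption \ref{Assume} holds. By Propositions \ref{PropStart} and \ref{PropStep}, there is a necklace in $\Gamma(n)$ for every $n\geq m$. By parts (b) and (c) of Definition \ref{DefNeck}, the projection of $C_1(n)$ to $\Gamma(m)$ stays in $G_1(m)$, and so misses $G_2(m)$, for every $n\geq m$. This contradicts Lemma \ref{LemOnto}. Hence there are at most $K-2$ generic measures, and the ergodic measures are among them.
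\end{proof}

\section{Further Work}\label{SecFurther}

The natural coding of a minimal exchange of $K+1$ intervals satisfies \eqref{EqGrowth}, and it can have $\lfloor(K+1)/2\rfloor$ ergodic measures \cite{Keane,Yoccoz}. Thus Theorem \ref{ThmMain} is sharp for $K=4$ and $K=5$, and it would be false for $K=3$. Our argument first fails for $K=3$ at the inequality $2d-1>d+1$ in Lemma \ref{LemStay}.

We do not decide here whether $K-2$ is attained for $K\geq6$, either under \eqref{EqGrowth} or under eventually constant growth. By \cite{DF2}, a shift that attains it must have infinitely many bispecial words that are not regular.

\end{document}
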